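\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}\newcommand{\prP}{\mathbb P}
\newcommand{\sH}{\mathcal H}\newcommand{\sQ}{\mathcal Q}
\newcommand{\Ni}{\mathrm{Ni}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sh}{\mathbf{sh}}\newcommand{\bfC}{\mathbf C}
\newcommand{\bg}{\boldsymbol g}\newcommand{\bz}{\boldsymbol z}
\newcommand{\bgam}{\boldsymbol\gamma}
\newcommand{\lrang}[1]{\langle #1\rangle}

\begin{document}

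\title[Affine coordinates on a Modular Tower]
{Affine coordinates, spin separation\\ and level 1 of an $A_5$ Modular Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey and Fried proved that level 1 of the Modular Tower for $A_5$, four
3-cycles and $p=2$ has two components. These have genuses 12 and 9, and a spin
invariant separates them. So this level has finitely many points over any
number field, and high levels have none.

We give a short proof by hand. The level 1 group is a group of affine maps of a
plane over a ring with 16 elements. A Nielsen class element is then a pair of
vectors, and the braids we need act linearly on such pairs. Their formulas give
the components, the cusp widths, the spin invariant and the real locus.
\end{abstract}

\maketitle

\section{Overview, Nielsen classes and preliminaries}

Over a given number field, the modular curve $Y_1(p^{k+1})$ has no points once
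$k$ is large. Its points describe covers of the line with a dihedral group and
four branch points. Fried's {\sl Modular Towers\/} \cite{Fr95} replace the
dihedral groups by the Frattini covers of another finite group, and ask if the
same conclusion holds. \cite{BF02} analyzes the case of $A_5$, $p=2$ and four
3-cycles. Its main theorem describes level 1 of this tower, and deduces the
conclusion from that description. This paper reproves the theorem.

\subsection{Notation for the tower}\label{notation}
The facts in this subsection are the background we take from the literature.

\subsubsection{The groups $G_k$}\label{groups}
Let ${}_2\tilde A_5\to A_5$ be the universal 2-Frattini cover
(\cite[Chap.~20]{FJ86}, \cite[Part II]{Fr95}). Its kernel $\ker_0$ is a free
pro-2 group. Any homomorphism from ${}_2\tilde A_5$ to a finite group lifts
through any cover of that group with 2-group kernel. Let $\ker_{k+1}$ be the
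Frattini subgroup of $\ker_k$, and put $G_k={}_2\tilde A_5/\ker_k$. So every
Frattini cover of $A_5$ with elementary abelian 2-group kernel is a quotient of
$G_1$.

The rank of $\ker_0$ is 5 \cite[Part II]{Fr95}, so $|G_1|=1920$. Here is the
reason. Gasch\"utz \cite{Ga54} identifies $\ker_0/\ker_1$ with the second
syzygy of the trivial $\bF_2[A_5]$ module. The projective cover of the trivial
module has dimension 12, and that of its radical has dimension 16. This leaves
$16-11=5$.

\subsubsection{Braids, components and cusps}
Elements of order 3 in $G_k$ form one conjugacy class, and $\bfC_{3^4}$ denotes
four copies of it. The inner {\sl Nielsen class\/} $\Ni_k$ is the set of
generating 4-tuples $\bg$ of such elements with $g_1g_2g_3g_4=1$, modulo
conjugation. The braid $q_i$, $i=1,2,3$, replaces $(g_i,g_{i+1})$ by
$(g_ig_{i+1}g_i^{-1},g_i)$. So $q_i^2$ conjugates this pair by its product. The
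{\sl shift\/} $\sh=q_1q_2q_3$ takes the class of $\bg$ to that of
$(g_2,g_3,g_4,g_1)$.

Braids act on $\Ni_k$ through the mapping class group of the 4-punctured
sphere. There $\sQ''=\lrang{q_1q_3^{-1},\sh^2}$ is a normal Klein 4-group, with
quotient $\PSL_2(\bZ)$ \cite[Prop.~2.7]{FM12}. Orbits of $\sQ''$ on $\Ni_k$ are
{\sl reduced classes}.

Level $k$ of the tower is the reduced Hurwitz space
$\sH_k=\sH(G_k,\bfC_{3^4})^{\mathrm{in,rd}}$. It is a smooth curve over $\bQ$.
Its geometric points correspond, compatibly with Galois action, to
$(G_k,\bfC_{3^4})$ covers of $\prP^1$ modulo $\PGL_2$. Its completion
$\bar\sH_k$ covers the $j$-line, with branch cycles $q_1q_2$, $q_1q_2q_1$,
$q_2$ over $j=0,1,\infty$ acting on reduced classes (\cite{FV91},
\cite[\S6]{DF99}). So components are braid orbits. Cusps are $q_2$ orbits on
reduced classes, or equally $q_1$ orbits, since $\sh$ conjugates one braid to
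the other. The {\sl width\/} of a cusp is the length of its orbit.

\subsubsection{Lifting invariants and H-M representatives}
Let $R\to G_1$ be a central extension with kernel $\{\pm1\}$. Each $g\in G_1$
of odd order has a unique lift $\hat g\in R$ of odd order. The {\sl lifting
invariant\/} of $\bg\in\Ni_1$ is
$\epsilon(\bg)=\hat g_1\hat g_2\hat g_3\hat g_4=\pm1$ (\cite{Se90},
\cite[Part III]{Fr95}). Braids and conjugation preserve it.

A {\sl Harbater-Mumford representative\/} (H-M rep.) is a tuple
$(g,g^{-1},g',(g')^{-1})$. It has $\epsilon=+1$. \cite{BF02} also defines
{\sl near H-M reps}. We use only one part of their definition: They are branch
cycles of covers over $\bR$.

\subsection{Summary of the result}
The theorem collects \cite[Thm.~9.1]{BF02} and the description of level 1
behind it (\cite[Cor.~8.3, \S8.6, \S9.2, Props.~9.5, 9.9, 9.15]{BF02}).
Exponents on cusp widths are multiplicities.

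\begin{thm}[Bailey-Fried]\label{main}
The following hold.
\begin{enumerate}
\item[(a)] $\Ni_1$ has $2304$ elements and $\sQ''$ acts freely on it. There are
two braid orbits, each with $288$ reduced classes. For a suitable embedding
$G_1\le A_{40}$, the lifting invariant from the spin cover of $A_{40}$ is $+1$
on one orbit and $-1$ on the other.
\item[(b)] The corresponding absolutely irreducible components $\sH_1^+$ and
$\sH_1^-$ are defined over $\bQ$. They have these invariants:
\[
\begin{array}{c|c|l}
&\text{genus}&\text{cusp widths}\\ \hline
\sH_1^+&12&2^4\ 4^6\ 12^8\ 20^8\\
\sH_1^-&9&4^8\ 6^8\ 10^8\ 12^4\ 20^4
\end{array}
\]
\item[(c)] Every higher level has points above $\sH_1^+$, and none above
$\sH_1^-$.
\item[(d)] $\bar\sH_1^+(\bR)$ is one circle and $\bar\sH_1^-(\bR)$ is empty.
All H-M and near H-M reps.\ lie in the orbit for $\sH_1^+$.
\item[(e)] Let $K$ be a number field. Then $\sH_1(K)$ is finite, and $\sH_k(K)$
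is empty for $k$ large. So up to $\PGL_2(\bC)$ equivalence there are finitely
many $(G_1,\bfC_{3^4})$ realizations over $K$, and for $k$ large there are no
$(G_k,\bfC_{3^4})$ realizations over $K$.
\end{enumerate}
\end{thm}

\subsection{Earlier work and the plan of the proof}
\cite[\S7--\S9]{BF02} works with the kernel of $G_1\to A_5$ as a module of
cosets. It treats each type of cusp separately, using Serre's lifting formula,
an analysis of orbit shortening and the $\sh$-incidence matrix. Braid orbits
can also be listed by machine (\cite[\S9.2]{BF02}, \cite{MSV03}). Cadoret and
Tamagawa \cite{CT12} prove that high levels have no $K$ points for Modular
Towers with four branch points in general; \cite{De26} surveys this. Their
theorem does not describe any particular level.

Our proof uses no result of \cite{BF02} and no machine calculation.
\S\ref{affine} presents $G_1$ as a group of affine maps, and \S\ref{level0}
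treats level 0. \S\ref{coords} puts coordinates on level 1. One argument there
handles the cusps above four of the five level 0 cusps, and it shows there are
at least two orbits. \S\ref{twist} computes one more braid. A table with 16
entries then shows there are exactly two orbits. \S\ref{complete} finishes
the proof.

Several ingredients are borrowed. Level 0 is in \cite{Fr90}. That braids act
linearly on tuples of affine maps is familiar from parabolic cohomology
\cite{DW06}. \cite{Fr06} studies a cusp through the two halves of a tuple. The
complex conjugation operator comes from \cite{DF90}. From \cite{BF02} we take
the idea of a degree 40 spin representation, the use of Riemann-Hurwitz
relative to level 0, and the Frobenius argument for (e). What we add is the use
of the affine model, and the arguments of \S\ref{coords} and \S\ref{twist} that
it allows.

\section{Group theory of level 1}\label{affine}

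\subsection{The binary icosahedral group modulo 4}
Let $W$ be the ring of integers of $\bQ_2(\sqrt5)$. This field is unramified
over $\bQ_2$, so $W/2W=\bF_4$ and $W$ contains a primitive cube root of unity
$\zeta$. As $1+\zeta^2+\zeta^4=0$, the field splits the Hamilton quaternions.
The binary icosahedral group $B$, the nonsplit double cover of $A_5$, consists
of norm 1 quaternions with coefficients in $\bQ(\sqrt5)$. Being finite, it
preserves a lattice. So we may take $B\le\SL_2(W)$.

The kernel of reduction modulo 2 on $B$ is a normal 2-subgroup containing $-1$,
so it is $\{\pm1\}$. This identifies $A_5$ with $\SL_2(\bF_4)$. The only
involution in $B$ is $-1$, and elements of order 3 have trace $-1$.

Put $E=(W/4W)^2$ and $V=E/2E=\bF_4^2$. Doubling identifies $V$ with $2E$. It is
an irreducible $\bF_2[A_5]$ module, since $\SL_2(\bF_4)$ is transitive on
nonzero vectors. Write $t_u$ for translation by $u$, and compose maps from
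right to left, so $gt_u=t_{gu}g$.

Suppose the image of $g\in B$ in $A_5$ has order 3 or 5. Then $g$ is not
unipotent modulo 2, so $1-g$ is invertible. Thus an affine map of $E$ or $V$
with linear part $g$ has a unique fixed point, and it has the same order as its
linear part.

\subsection{Producing $G_1$ from affine maps}
The first step is the classical fact that $H^1(\SL_2(\bF_4),V)\ne0$.

\begin{lem}\label{A}
Some group $A$ of affine maps of $V$ has no fixed point and maps isomorphically
to $\SL_2(\bF_4)$.
\end{lem}

\begin{proof}
Take $x,y\in\SL_2(\bF_4)$ satisfying the presentation $x^2=y^5=(yx)^3=1$ of
$A_5$. Let $c\ne0$ be a vector fixed by $x$. Then $xt_c$ and $y$ satisfy the
same relations. Let $A$ be the group they generate. The only fixed point of $y$
is $0$, and $xt_c$ moves it.
\end{proof}

For an affine map $\gamma$ of $E$, let $\bar\gamma$ be the induced map of $V$.
Define
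\[
G=\{\gamma\in E\rtimes B\mid \bar\gamma\in A\}.
\]
Conjugation by a translation replaces $A$ by another group as in Lem.~\ref{A}.
So we are free to move the origin.

The kernel $M$ of $G\to A_5$ consists of the 16 translations by $2E$ and the 16
{\sl reflections\/} $\rho_e:x\mapsto 2e-x$, $e\in V$. It is elementary abelian,
and $|G|=1920$. For $\gamma\in G$ we have
$\gamma\rho_e\gamma^{-1}=\rho_{\bar\gamma(e)}$.

\begin{prop}\label{model}
The cover $G\to A_5$ is Frattini. So it is isomorphic to $G_1\to A_5$.
\end{prop}

\begin{proof}
Suppose $H\le G$ maps onto $A_5$. As $B$ is nonsplit, the linear parts of $H$
fill $B$. The translations in $H$ form a submodule of $2E$. If this is $2E$,
then $H=G$. Otherwise $H\cong B$, and its central involution is a reflection
$\rho_e$. Then $A$ fixes $e$, a contradiction. Thus $G$ is a quotient of $G_1$,
and the two groups have the same order.
\end{proof}

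From here on $G_1=G$.

\subsection{A spin separating representation}

\begin{prop}\label{spin}
There is an embedding $G\le A_{40}$ for which every reflection lifts to an
element of order 4 in the spin cover of $A_{40}$.
\end{prop}

\begin{proof}
The fixed point in $V$ of a 3-Sylow or 5-Sylow of $A$ is fixed by its
normalizer, a maximal subgroup of order 6 or 10. So $A$ has two orbits on $V$,
of lengths 10 and 6.

Put the origin in the long orbit, and let $S\cong S_3$ be its stabilizer. All
involutions of $A$ are conjugate, so one in $S$ fixes a point of the short
orbit. The $S$ orbit of that point consists of three vectors with sum $0$.
Together with $0$ they form a subgroup $\Pi\le V$. Let $H\le G$ consist of all
$t_{2e}g$ with $e\in\Pi$ and $g\in B$ lying over $S$. It has order 48 and
index 40.

The reflection $\rho_e$ fixes the coset $\gamma H$ exactly when
$e\in\bar\gamma\Pi$. This depends only on $\bar\gamma S$. So $\rho_e$ fixes
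$4n$ cosets, where $n$ counts the cosets $\bar\gamma S$ with
$e\in\bar\gamma\Pi$. Each of these ten sets has one point in the long orbit and
three in the short orbit. Hence $n=1$ or $n=30/6=5$, and $\rho_e$ is a product
of 18 or 10 disjoint transpositions.

A product of $2l$ disjoint transpositions lifts to a product of $2l$
orthonormal vectors in the Clifford algebra, and that has square $(-1)^l$. Here
$l=9$ or $5$, so the lift has order 4.

As $A_5$ is simple, the kernel of the action lies in $M$. It contains no
reflection, and it meets $2E$ in a submodule inside $2\Pi$. So it is trivial.
Finally, a Frattini cover of a perfect group is perfect, so $G$ acts by even
permutations.
\end{proof}

Now let $R\to G$ be {\sl any\/} central extension by $\{\pm1\}$ in which
reflections lift to order 4, and let $\epsilon$ be its lifting invariant.
Prop.~\ref{spin} supplies one. The arguments apply to all of them, including
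the extension that \cite[\S9.3]{BF02} uses.

\section{Cusps at level 0}\label{level0}

\begin{prop}\label{base}
$\Ni_0$ is one braid orbit of length 18, and $\sQ''$ acts trivially on it. The
$q_1$ orbits have lengths $2,3,3,5,5$. Tuples with $g_1g_2=1$ form the orbit of
length 2. Any other tuple $\bg$ has these properties.
\begin{enumerate}
\item[(a)] The order $o$ of $g_1g_2$ is the length of its $q_1$ orbit, and
$q_1^o$ and $q_3^o$ fix the tuple itself.
\item[(b)] Some involution conjugates $(g_1,g_2)$ to $(g_3,g_4)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=g_1g_2=(g_3g_4)^{-1}$. Two 3-cycles generate $A_5$, and have product a
5-cycle, exactly when their supports share one letter. There are 120 such
ordered pairs. If the supports share two letters, they generate an $A_4$.

Suppose $w=1$. Then $\bg$ is an H-M rep., and there are $120/60=2$ classes. The
centralizer of $g_3$ has odd order, so it cannot invert $g_1$. Thus $q_1$
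switches the two classes.

If $w$ had order 2, all four entries would lie in the $A_4$ on the support of
$w$. So this does not occur.

Suppose $w$ is a 5-cycle. It has $120/24=5$ factorizations into two 3-cycles.
Conjugation by $\lrang w$ permutes them freely, so transitively.

Suppose $w$ is a 3-cycle. Each of the pairs $(g_1,g_2)$ and $(g_3,g_4)$ moves
at most one letter outside the support of $w$. As $\bg$ is transitive, each
moves one, and these {\sl extra letters\/} differ. In the $A_4$ given by an
extra letter, both factors of $w$ lie in the coset of $w^{-1}$ modulo the Klein
4-group, and differ from $w^{-1}$. This gives three factorizations, and again
$\lrang w$ permutes them freely and transitively.

In the last two cases fix $w$ and, for $o=3$, the extra letter of $(g_1,g_2)$.
Up to conjugacy there are two such choices for each $o$. Each choice gives
$o^2$ tuples, and so $o$ classes modulo the centralizer $\lrang w$. The braid
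$q_1$ preserves the choice, and $q_1^2$ conjugates $(g_1,g_2)$ by $w$. So $q_1$
is an $o$-cycle on the factorizations of $w$, and on these $o$ classes. The
same holds for $q_3$. This gives (a) and the orbit lengths.

The $o$ involutions that invert $w$ form a coset of $\lrang w$, and for $o=3$
they switch the extra letters. So they carry $(g_1,g_2)$ to all $o$
possibilities for $(g_3,g_4)$. This gives (b).

Each orbit of length 5 contains a tuple $(g_1,g_2,g_2^{-1},g_1^{-1})$, whose
shift is in the orbit of length 2. If $o=3$, apply a power of $q_1^2$ so the
supports of $g_2$ and $g_3$ share one letter. The shift is then in an orbit of
length 5. So there is one braid orbit.

As $o$ is odd, $q_1q_3^{-1}=q_1^oq_3^{-o}$ in $\sQ''$. By (a) and (b), $\sQ''$
fixes the class of $\bg$. Being normal, it fixes the whole braid orbit.
\end{proof}

\begin{cor}\label{genus0}
$\bar\sH_0$ has genus 0, and $\bar\sH_1\to\bar\sH_0$ ramifies only over cusps.
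\end{cor}

\begin{proof}
Let $f_0$ and $f_1$ count the fixed points of $q_1q_2$ and $q_1q_2q_1$ on
$\Ni_0$. Riemann-Hurwitz gives the genus $g$ by
\[
2g-2=-36+\tfrac23(18-f_0)+\tfrac12(18-f_1)+13=-2-\tfrac23f_0-\tfrac12f_1.
\]
So $g=f_0=f_1=0$. Ramification over $j=0$ and $j=1$ therefore has its maximal
index already at level 0.
\end{proof}

\section{Coordinates above a cusp of odd width}\label{coords}

Fix a level 0 tuple $\bg$ with $g_1g_2$ of order $o=2m+1$, where $o=3$ or $5$.

\subsection{Lifting $\bg$ to $B$}
Let $(a,b,a',b')$ be the order 3 lifts of the entries of $\bg$ to $B$. Let
$h\in B$ lift the involution of Prop.~\ref{base}(b). Then $h^2=-1$,
$a'=hah^{-1}$ and $b'=hbh^{-1}$. Put
\[
w=ab,\qquad s=w^ma,\qquad s'=hsh^{-1}.
\]

\begin{lem}\label{s}
Conjugation by $s$ switches $a$ and $b$. Also $s=bw^m$, $s^2=w^o=-1$ and
$hwh^{-1}=w^{-1}$.
\end{lem}

\begin{proof}
The braid $q_1^o$ takes $(a,b)$ to $(sbs^{-1},sas^{-1})$. By
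Prop.~\ref{base}(a), this pair consists of order 3 lifts of $g_1$ and $g_2$. So
it is $(a,b)$. Then $w^maw^{-m}=b$, giving $s=bw^m$ and $s^2=w^mabw^m=w^o$.
This is $\pm1$, and it is $-1$ because $s$ is not central. Finally
$hwh^{-1}=a'b'$ is $\pm w^{-1}$. Taking $o$th powers shows the sign is $+$.
\end{proof}

\subsection{Nielsen classes as pairs of vectors}
Put the origin at the fixed point of the element of $A$ over $g_1g_2$. The
element of $A$ that inverts it fixes the same point. So the linear maps $w$ and
$h$ are in $G$. The set
\[
C=\{u\in E\mid at_u\in G\}
\]
is a coset of $2E$. It is not $2E$. Otherwise $a,b,h\in G$, and $A$ would fix
the origin. So $-u\ne u$ for $u\in C$. For $(u,v)\in C\times hC$ define
\begin{equation}\label{tuple}
\bgam(u,v)=(at_u,\ t_{-u}b,\ a't_v,\ t_{-v}b').
\end{equation}

\begin{prop}\label{pairs}
Formula \eqref{tuple} identifies the part of $\Ni_1$ above $\bg$ with
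$(C\times hC)/{\pm1}$. Braids act on it as follows:
\begin{equation}\label{moves}
\begin{gathered}
q_1^{-o}:(u,v)\mapsto(su,v),\qquad q_3^{-o}:(u,v)\mapsto(u,s'v),\\
\sh^2:(u,v)\mapsto(hv,hu).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The entries of \eqref{tuple} lie in $G$, have order 3 and have product
$ww^{-1}=1$. They generate $G$ by Prop.~\ref{model}.

Conversely, let $\bgam$ be a level 1 tuple over $\bg$. Its linear parts are
$a,b,a',b'$. So $\gamma_1\gamma_2$ is $w$ followed by a translation from $2E$,
and its fixed point is in $2E$. Conjugating by a translation from $2E$ gives
$\gamma_1\gamma_2=w$ and $\gamma_3\gamma_4=w^{-1}$. This is the form
\eqref{tuple}. As $A_5$ has no center, two such tuples are conjugate only by an
element of $M$ commuting with $w$. That element fixes $0$, so it is $\pm1$.
Conjugation by $-1$ takes $(u,v)$ to $(-u,-v)$.

The braid $q_1^o$ preserves $\gamma_1\gamma_2$, and it makes the second entry
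\[
w^m(at_u)w^{-m}=st_uw^{-m}=t_{su}b.
\]
So it replaces $u$ by $-su=s^{-1}u$. Conjugating by $h$ gives the formula for
$q_3$. For the last formula, note that $h$ conjugates
$(a't_v,t_{-v}b',at_u,t_{-u}b)$ to $\bgam(hv,hu)$.
\end{proof}

So the generators $q_1^{-o}q_3^{o}$ and $\sh^2$ of $\sQ''$ act through
\[
I(u,v)=(su,(s')^{-1}v)\quad\text{and}\quad J(u,v)=(hv,hu).
\]
From $s^2=h^2=-1$ we get $I^2=J^2=-1$ and
$IJ(u,v)=(shv,-hsu)=-JI(u,v)$. Thus $\lrang{I,J}$ is a quaternion group $Q_8$.
Its only involution $-1$ fixes no pair, so it acts freely on the 256 pairs.
Conclude: $|\Ni_1|=18\cdot128=2304$, $\sQ''$ acts freely, and there are 32
reduced classes above $\bg$.

\subsection{Symmetric pairs and their cusps}
Call a pair $(u,hu)$ {\sl symmetric}.

\begin{prop}\label{symm}
Every symmetric pair has $\epsilon=-1$.
\end{prop}

\begin{proof}
The tuple is $(\gamma_1,\gamma_2,h\gamma_1h^{-1},h\gamma_2h^{-1})$. Let
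$\hat h\in R$ be a lift of $h$, and put $\hat w=\hat\gamma_1\hat\gamma_2$. Then
$\epsilon=\hat w\,\hat h\hat w\hat h^{-1}$.

By Lem.~\ref{s}, $w=yh^2$ with $y$ of order $o$, and $h$ inverts $y$. So
$\hat h$ inverts the odd order lift $\hat y$, and $\hat w=\pm\hat y\hat h^2$.
Therefore
\[
\epsilon=\hat y\hat h^2\cdot\hat y^{-1}\hat h^2=\hat h^4.
\]
This is $-1$, because $\hat h^2$ lifts the reflection $\rho_0$.
\end{proof}

The set $C$ splits into four $\lrang s$ orbits of length 4. Likewise $hC$
splits into four $\lrang{s'}$ orbits. Call a product $\delta\times\delta'$ of
two such orbits a {\sl block}. By \eqref{moves}, each of the 16 blocks lies in
one braid orbit.

\begin{prop}\label{oddcusps}
Above the cusp of $\bg$ there are ten cusps of $\bar\sH_1$. Each is the union
of a block $\delta\times\delta'$ and its image $h\delta'\times h\delta$ under
$J$. Four have ramification index 2 over level 0, and these have $\epsilon=-1$.
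The other six have index 4.
\end{prop}

\begin{proof}
These cusps are the orbits of $q_1^o$ on the 32 reduced classes above $\bg$,
and the index is the orbit length. On pairs they are the orbits of the group
generated by $(s,1)$, $(1,s')$ and $J$. Such an orbit is a block together with
its image under $J$. The two coincide exactly when $\delta'=h\delta$, that is,
when the block contains a symmetric pair. This happens for four blocks, each
giving $16/8=2$ reduced classes. The other twelve blocks pair off into six
cusps with $32/8=4$ reduced classes each.
\end{proof}

\section{The middle twist and the two braid orbits}\label{twist}

Now take $\bg=(g_1,g_2,g_2^{-1},g_1^{-1})$, so $o=5$. Then $a'=b^{-1}$,
$b'=a^{-1}$ and
\[
\bgam(u,v)=(at_u,\ t_{-u}b,\ b^{-1}t_v,\ t_{-v}a^{-1}).
\]
The third entry is in $G$ exactly when $v\in C$. So $hC=C$. A pair $(u,u)$
gives the shift of an H-M rep., so it has $\epsilon=+1$. The braid $q_2^2$
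fixes $\bg$, and we compute its action on pairs.

\subsection{A formula for $q_2^2$}

\begin{lem}\label{U}
We have $s'=-s$. For some $\omega\in\bF_4\setminus\bF_2$, $q_2^2$ acts by
\[
U(u,v)=(u+\omega sd,\ v+\omega sd),\qquad\text{where } d=v-u\in2E.
\]
\end{lem}

\begin{proof}
The matrix $a-b^{-1}=a+b+1$ has trace 0, and it commutes with $s$ by
Lem.~\ref{s}. As $s$ is a nonscalar matrix of trace 0, $a-b^{-1}=\lambda s$ for
a scalar $\lambda$. Conjugation by $h$ switches $a$ and $b^{-1}$, so $s'=-s$.
Taking determinants gives $\lambda^2=\det(ab-1)=2-\tr(w)$. An element of order
5 in $\SL_2(\bF_4)$ has trace outside $\bF_2$. So $\lambda$ is a unit, and its
reduction is outside $\bF_2$. Let $\omega$ be the reduction of $\lambda^{-1}$.

The braid $q_2^2$ conjugates the two middle entries by their product $t_d$. The
first two entries then have product $at_dbt_{-d}$. Its fixed point $p\in2E$
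satisfies $(a^{-1}-b)p=(1-b)d$. Conjugating the tuple by $t_{-p}$ restores the
form \eqref{tuple}. Read off from the first and last entries that this adds
$(1-a^{-1})p=Nd$ to both $u$ and $v$, where
\[
N=(1-a^{-1})(a^{-1}-b)^{-1}(1-b).
\]
Use $a^{-1}-b=(1-b)-(1-a^{-1})$, and $(1-g)(1-g^{-1})=3$ for $g$ of order 3:
\[
N^{-1}=(1-a^{-1})^{-1}-(1-b)^{-1}=\tfrac13(b^{-1}-a)=-\tfrac13\lambda s.
\]
So $N=3\lambda^{-1}s$, which acts on $2E$ as $\omega s$.
\end{proof}

\subsection{Joining the blocks}
As $s$ preserves $C$, the image of $C$ in $V$ is a nonzero fixed vector of $s$.
On $V$, $s$ is a transvection, so its fixed vectors are the image of $1+s$.
Choose $e\in E$ with $e+se\in C$. Then $e,se$ is a basis of $E$. Give
\[
(1+2x)e+(1+2y)se\in C
\]
the coordinates $(x,y)\in\bF_4^2$. In these coordinates
\begin{equation}\label{incoords}
s(x,y)=(y+1,x),\qquad
U\bigl((0,0),(x,y)\bigr)=\bigl((\omega y,\omega x),(x+\omega y,y+\omega x)\bigr).
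\end{equation}

The rows of Table~\ref{tab} are the four $\lrang s$ orbits $D_0,\dots,D_3$.
Write $ij$ for the block $D_i\times D_j$. Beside each $(x,y)$, the table gives
the block containing $U((0,0),(x,y))$, computed from \eqref{incoords}.

\begin{table}[h]
\caption{The blocks reached by $q_2^2$}\label{tab}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c|rr|rr|rr|rr|}\hline
D_0&(0,0)&00&(1,0)&23&(1,1)&11&(0,1)&32\\
D_1&(\omega,\omega)&10&(\omega^2,\omega)&33&(\omega^2,\omega^2)&01&(\omega,\omega^2)&22\\
D_2&(0,\omega)&21&(\omega^2,0)&03&(1,\omega^2)&30&(\omega,1)&12\\
D_3&(\omega,0)&31&(1,\omega)&13&(\omega^2,1)&20&(0,\omega^2)&02\\ \hline
\end{array}$
\end{table}

Let $Y^+$ be the union of the blocks $ij$ with $i,j$ both in $\{0,1\}$ or both
in $\{2,3\}$. Let $Y^-$ be the union of the other eight blocks.

\begin{prop}\label{orbits}
There are exactly two braid orbits on $\Ni_1$. They meet the fiber over $\bg$
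in $Y^+$ and $Y^-$, and they have $\epsilon=+1$ and $\epsilon=-1$ respectively.
Each has degree 16 over level 0. Also, $h$ switches $\{D_0,D_1\}$ with
$\{D_2,D_3\}$.
\end{prop}

\begin{proof}
Row $D_j$ lists blocks in the same braid orbit as the block $0j$. So each of
these three sets lies in one braid orbit:
\[
00\cup11\cup23\cup32,\qquad 01\cup10\cup22\cup33,\qquad Y^-.
\]
The first two contain pairs $(u,u)$, so $\epsilon=+1$ on $Y^+$. By
Prop.~\ref{symm}, all symmetric pairs $(u,hu)$ are then in $Y^-$. So
$\epsilon=-1$ on $Y^-$, and $h$ switches $\{D_0,D_1\}$ with $\{D_2,D_3\}$.
Hence $J$ takes $00$ to $22$ or $33$, which joins the first two sets.

By Prop.~\ref{base}, every braid orbit meets this fiber. Each of $Y^\pm$ has
$128/8=16$ reduced classes.
\end{proof}

\subsection{Cusps above the cusp of width 2}
The level 0 cusp of width 2 is the $q_2$ orbit of $\bg$. So the cusps above it
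are the orbits of $U$ on the 32 reduced classes.

\begin{prop}\label{evencusp}
Above the cusp of width 2, the ramification indices are $1^4\,2^6$ on $\sH_1^+$
and $2^8$ on $\sH_1^-$.
\end{prop}

\begin{proof}
The map $U$ preserves $d$, and $2d=0$. So $U^2=1$. It commutes with
$I(u,v)=(su,sv)$. It also commutes with $J$, as $s$ and $h$ commute on $2E$.

Suppose $U$ fixes the reduced class of a pair $P$, so $UP=\alpha P$ with
$\alpha\in Q_8$. Then $P=U^2P=\alpha^2P$. As $Q_8$ acts freely, $\alpha=\pm1$.
The case $\alpha=1$ means $d=0$. The case $\alpha=-1$ means
$\omega sd=2(e+se)$; that is, the coordinates of $u$ and $v$ differ by
$(\omega^2,\omega^2)$. This gives 32 pairs, so four fixed reduced classes. All
lie in $Y^+$, because $D_0\cup D_1$ is the set with $x+y\in\bF_2$. The
remaining classes are switched in pairs.
\end{proof}

\section{Completing the proof of Thm.~\ref{main}}\label{complete}

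Part (a) follows from Prop.~\ref{spin}, the count after Prop.~\ref{pairs}, and
Prop.~\ref{orbits}. The next four subsections prove the other parts.

\subsection{Genuses and cusp widths}
Consider any of the four level 0 cusps of odd width. By Prop.~\ref{oddcusps},
all cusps of $\sH_1^+$ above it have index 4. As the degree is 16, there are
four of them. That leaves indices $2^4\,4^2$ on $\sH_1^-$. Multiply these
indices by 3, 3, 5 and 5, and those of Prop.~\ref{evencusp} by 2, to get the
widths in (b).

By Cor.~\ref{genus0}, Riemann-Hurwitz for $\bar\sH_1^\pm\to\bar\sH_0$ reads
\[
2g^+-2=-32+4\cdot12+6,\qquad 2g^--2=-32+4\cdot10+8.
\]
So $g^+=12$ and $g^-=9$. The Galois group of $\bQ$ permutes the components and
preserves the genus. So both are defined over $\bQ$. This proves (b).

\subsection{The obstructed component}
Let $(g,g^{-1},g',(g')^{-1})$ be an H-M rep.\ at level 1. Lifts of $g$ and $g'$
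of order 3 generate $G_k$, by the Frattini property. They give an H-M rep.\ at
level $k$, and so points above $\sH_1^+$.

By \S\ref{groups}, ${}_2\tilde A_5\to G_1$ lifts to $R$. The lift takes
$\ker_1$ into $\{\pm1\}$, so it kills $\ker_2$. Thus $G_2\to G_1$ factors
through $R$, and any tuple that lifts to $\Ni_2$ has $\epsilon=+1$. This
proves (c).

\subsection{Real points}
For $0<\theta<\pi/2$ take the branch points $-e^{-i\theta}$, $e^{i\theta}$,
$e^{-i\theta}$, $-e^{i\theta}$, with straight paths to them from the base point
$0$. Complex conjugation takes the $i$th loop to the inverse of the $(5-i)$th.
So it acts on branch cycles by
\[
\kappa(\bg)=(g_4^{-1},g_3^{-1},g_2^{-1},g_1^{-1}).
\]
As $\theta\to\pi/2$ the first two points meet, and as $\theta\to0$ the middle
two meet. Each reduced class thus gives an arc in $\bar\sH_k$ from the cusp of
its $q_1$ orbit to the cusp of its $q_2$ orbit. Complex conjugation permutes
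these arcs and cusps by $\kappa$. A class fixed by $\kappa$ gives a real arc.

\subsubsection{Level 0}
The operator $\kappa$ preserves $g_1g_2$. If this is a 3-cycle, $\kappa$
switches the extra letters. So the real cusps are those of widths 2, 5 and 5.
As $\bar\sH_0$ has genus 0, its real locus is a circle. These three cusps cut
it into three arcs, each with an end of width 5.

Since $\sH_1\to\sH_0$ is unramified, any real point of $\sH_1$ lies on a real
lift of one of these arcs. So each component of $\bar\sH_1(\bR)$ contains a
cusp above a cusp of width 5.

\subsubsection{Level 1}
The coordinates of \S\ref{twist} apply to either cusp of width 5, and in them
$\kappa(u,v)=(v,u)$. The cusp
$(\delta\times\delta')\cup(h\delta'\times h\delta)$ is real exactly when it
contains $\delta'\times\delta$. As $h$ moves every $D_i$, this means
$\delta=\delta'$. So there are two real cusps above each cusp of width 5: those
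of the blocks $00$ and $11$. They lie on $\bar\sH_1^+$. Hence
$\bar\sH_1^-(\bR)$ is empty.

It remains to join these four cusps by real arcs. The classes of the pairs
$(u,\pm u)$ are fixed by $\kappa$. By Table~\ref{tab}, $U$ takes
$((0,0),(1,1))$, a pair $(u,-u)$ in $00$, to a pair of the same form in $11$.
Their real arcs end at the same $q_2$ orbit. This joins the two real cusps
above a given cusp of width 5.

Next, $q_2$ takes $(\gamma_1,\gamma_2,\gamma_2^{-1},\gamma_1^{-1})$ to
$(\gamma_1,\gamma_2^{-1},\gamma_2,\gamma_1^{-1})$, and $\kappa$ fixes both.
They lie over the two level 0 classes of this shape, one in each cusp of width
5. So their arcs join real cusps above different cusps of width 5. Thus
$\bar\sH_1^+(\bR)$ is connected, and so it is one circle.

H-M reps.\ have $\epsilon=+1$, and near H-M reps.\ give real points. So both
belong to $\sH_1^+$. This proves (d).

\begin{rem}[Which cusps are real]
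The argument shows that just four of the eight width 20 cusps of $\sH_1^+$ are
real, those whose $q_2$ orbits contain H-M reps. \cite[\S8.6]{BF02} also counts
the $q_2$ orbits of near H-M reps.\ as real cusps. This difference does not
affect Thm.~\ref{main}.
\end{rem}

\subsection{Diophantine implications}
Both components have genus at least 2. So $\sH_1(K)$ is finite by Faltings'
Theorem \cite{Fa83}. The $K$ points of all levels $k\ge1$ therefore lie over
one finite set of $j$ values. It suffices to fix one value $j_0$, and to bound
those $k$ for which $\sH_k$ has a $K$ point over $j_0$.

Choose a branch set $\bz$ with invariant $j_0$, and a base point
$z_0\notin\bz$. Enlarge $K$ so both are defined over it. Then the absolute
Galois group $\Gal_K$ acts on the geometric fundamental group $\pi$ of
$\prP^1\setminus\bz$ based at $z_0$. Enlarge $K$ again so $\Gal_K$ fixes each
of the finitely many surjections $\pi\to A_5$. These give finitely many pointed
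curves $X$ over $K$. Fix a place of $K$, with residue field $\bF_q$ of odd
order, where all of them have good reduction. None of these choices depends
on $k$.

Suppose $\sH_k$ has a $K$ point over $j_0$. The stabilizer of $\bz$ in $\PGL_2$
has order at most 12. So at most 12 conjugacy classes of surjections
$\psi:\pi\to G_k$ represent the point, and $\Gal_K$ permutes them. Thus
$\Gal_L$ fixes the class of one such $\psi$, for some $L$ with $[L:K]\le12$.

Each $\sigma\in\Gal_L$ changes $\psi$ by conjugation by an element of $G_k$.
That element has central image in $A_5$, so it lies in $P=\ker_0/\ker_k$. As
$\ker_0$ is a nontrivial free pro-2 group, there is a surjection
$P\to\bZ/2^k$. Composing it with $\psi$ gives a $\Gal_L$ invariant surjection
$\psi^{-1}(P)\to\bZ/2^k$. Inertia groups have image of order 3 in $G_k$, so
this surjection is unramified over the corresponding curve $X$. It therefore
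factors through the 2-adic Tate module $T$ of the Jacobian $J_X$.

Let $F\in\Gal_K$ be a Frobenius element at the chosen place. Some $F^f$ with
$1\le f\le12$ is in $\Gal_L$. Then $\bZ/2^k$ is a quotient of $T/(F^f-1)T$,
whose order is the 2-part of $|J_X(\bF_{q^f})|$. There are finitely many
choices for $X$ and $f$, so this bounds $k$.

A regular realization over $K$ gives a $K$ point on the corresponding level.
This proves (e), and completes the proof of Thm.~\ref{main}. \qed

\end{document}
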